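\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times,microtype,cite,float}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\IN}{\textsc{In}}
\newcommand{\OUT}{\textsc{Out}}
\newcommand{\Search}{\textsc{Search}}
\newcommand{\FVR}{\textsc{Free Vertex Reduction}}
\newcommand{\Fin}{\textsc{Finalization}}

\title{A Short Proof of the Quantum Scaling Bound for\\ Maximum-Weight Perfect Matching in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mirsohi, Irani, and Goodrich recently showed that a maximum-weight perfect matching (MWPM) in a dense general graph can be found in $\Ot(nm^{2/3}\log W)$ quantum time in the QRAM model, where $W$ bounds the magnitude of the integer edge weights. Most of their proof goes into a quantum version of the Gabow--Tarjan depth-first search, which finds many disjoint augmenting paths at once. We prove the same theorem without a quantum routine of this kind. Nearly all augmentations happen in the first few rounds of each scale, and those rounds can be run classically. The remaining paths are so few that they can be found one at a time by Edmonds' ordinary search, with Grover's algorithm skipping the edges that the search would ignore. We also give a short form of the Duan--Pettie--Su scaling framework, with proofs. The whole argument rests only on Grover search and standard classical matching subroutines.
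\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a simple graph with $n$ vertices, $m$ edges, and integer weights $\widehat w(e)\in[-W,W]$, where $W\ge2$. The \emph{maximum-weight perfect matching} (MWPM) problem asks for the heaviest set of edges that covers each vertex exactly once. Throughout, we assume that such a set exists, so $m\ge n/2$.

Edmonds~\cite{EdmondsPoly,EdmondsPTF} solved the problem with a primal-dual method that contracts odd cycles into \emph{blossoms}. Scaling versions of his method, due to Gabow and Tarjan~\cite{GT91} and to Duan, Pettie, and Su~\cite{DPS}, take $\Ot(m\sqrt n\log W)$ time.\footnote{$\Ot$ hides factors polylogarithmic in $n$, and none that depend on $W$.}

Quantum speedups were first found for unweighted and for bipartite matching (see Appendix~\ref{app:prior}). Mirsohi, Irani, and Goodrich~\cite{MIG} then obtained one for the general problem. Their algorithm takes $\Ot(nm^{2/3}\log W)$ time for $n^{3/2}\le m\le n^2$. This paper gives a simpler algorithm and proof for that bound.

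\subsection{The Quantum Random Access Memory (QRAM) Model}

We use the model of~\cite{MIG}. A classical processor works on words of $O(\log(nW))$ bits, and quantum subroutines can read its memory in superposition~\cite{GLM}. A memory access or word operation takes $\Ot(1)$ time. All writes are classical and are counted, including those that load the adjacency lists. We need one quantum primitive.

\begin{fact}[Grover search~\cite{Grover,BBHT}]\label{f:grover}
Consider a predicate on $k$ positions that can be evaluated with $O(1)$ memory reads and word operations. Whether some position satisfies it can be decided, with error probability at most $\eta$, in $\Ot(\sqrt k\log(1/\eta))$ time.
\end{fact}

We take $\eta$ to be inverse polynomial in $n$. Until Section~\ref{sec:main} we assume that every answer is correct.

\subsection{Main Result and Technical Contributions}

The algorithms of~\cite{DPS,MIG} reveal the weights one bit per \emph{scale}. In each scale, a procedure called \FVR{} runs $\tau$ \emph{rounds}. A round finds a maximal set of disjoint augmenting paths and adjusts the dual variables once. After the last scale, \Fin{} matches the vertices that are still free, at a cost of $\Ot(mn/\tau)$ per scale.

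In~\cite{MIG}, $\tau$ is about $m^{1/3}$, and every round is made to run in $\Ot(\sqrt{mn})$ time. This calls for a quantum form of the ordered depth-first search of~\cite{GT91}. Its stack invariants and maximality have to be proved again, and bounding its running time takes a further monotonicity property of the edges being searched for.

Our main observation is that \emph{no round needs to be both fast and able to find many paths}. After $t$ rounds, the matching is at most $4n/t$ edges smaller than the one from the previous scale. So we run the first $\sigma=\lceil n/\tau\rceil$ rounds with the classical linear-time routine, which costs no more than the bound for \Fin{}. The later rounds then find only $O(\tau)$ paths per scale on average, and we can afford a fresh search for each path. That search is the textbook one. Its quantum implementation takes exactly the same steps as its classical implementation, so one correctness proof serves both. Table~\ref{tab:costs} lists the resulting costs.

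\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|c|}
\hline
\textbf{Procedure} & \textbf{Tool} & \textbf{Time per scale}\\
\hline
\textsc{Small Components} & Edmonds' weighted algorithm & $O(n\tau^2)$\\
\hline
\FVR{}, early & classical path search & $\Ot(mn/\tau)$\\
\hline
\FVR{}, late & one quantum search per path & $\Ot(\tau\sqrt{mn})$\\
\hline
\Fin{} & Edmonds' weighted algorithm & $\Ot(mn/\tau)$\\
\hline
\end{tabular}
\caption{Costs averaged over the $O(\log(nW))$ scales.}
\label{tab:costs}
\end{table}

We also prove the scaling analysis, which~\cite{MIG} imports from~\cite{DPS}. Our version has one eligibility rule where theirs has three, and it has no dummy vertices. Small blossoms are handled by ordinary maximum-weight matching computations. The only results assumed are Facts~\ref{f:grover}--\ref{f:edmonds}. The last three of these are classical, and they also underlie~\cite{DPS}.

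Several ingredients are borrowed. The scaling scheme, with its liquidation of large blossoms and its bound on the number of free vertices, is that of Duan, Pettie, and Su~\cite{DPS}. The choice $\tau\approx m^{1/3}$ and the $n\tau^2$ estimate for small blossoms are from~\cite{MIG}. Shifting the duals along an augmenting path comes from Gabow and Tarjan's bipartite algorithm~\cite{GT89}, and treating early and late augmentations separately goes back to the analysis of Hopcroft and Karp~\cite{HK}. The quantum search adapts the techniques of~\cite{AS,LL,KW,BTT}.

\section{Our Quantum \FVR{} Procedure}

\subsection{Blossom Basics}

Fix a matching $M$. A vertex is \emph{free} if $M$ does not cover it. An \emph{augmenting path} is a simple path between two free vertices whose edges are alternately unmatched and matched.

A single vertex is a trivial blossom. Suppose that $k\ge3$ is odd and that disjoint blossoms $A_0,\dots,A_{k-1}$ are joined in a cycle by edges $e_0,\dots,e_{k-1}$, where $e_j$ runs from $A_j$ to $A_{j+1\bmod k}$ and is matched exactly when $j$ is odd. Then $B=\bigcup_jA_j$ is a blossom with \emph{cycle edges} $e_0,\dots,e_{k-1}$. It contains exactly $\lfloor|B|/2\rfloor$ matched edges, each a cycle edge of $B$ or of a blossom nested in $B$.

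We keep a laminar family $\Omega$ of nontrivial blossoms, which includes the nontrivial constituents of each of its members. The \emph{nodes} are the maximal members of $\Omega$ and the vertices that lie in no member. Contracting each node gives a graph $G/\Omega$, on which $M$ induces a matching. A node is free exactly when it contains a free vertex.

\begin{fact}[Lifting~\cite{EdmondsPTF}; see {\cite[Section 2.1]{Gabow18}}]\label{f:lift}
Node-disjoint augmenting paths in $G/\Omega$ extend along cycle edges to vertex-disjoint augmenting paths in $G$. Extending them and augmenting takes $\Ot(n)$ time in total. Afterward, every member of $\Omega$ is still a blossom, with the same cycle edges.
\end{fact}

\begin{fact}[{\cite[Section 8]{GT91}}; see also {\cite[Section 4]{Gabow17}}]\label{f:gt}
Given a graph and a matching, a classical algorithm finds a maximal set of vertex-disjoint augmenting paths in linear time.
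\end{fact}

To apply Fact~\ref{f:gt} to a contracted graph, keep one edge from each set of parallel edges, choosing the matched one if there is one. This does not change which node sequences are augmenting paths.

\subsection{The Primal-Dual Framework and Eligible Edges}

Let $w$ be an integer weight function. A \emph{state} $(M,\Omega,y,z)$ consists of a matching, a blossom family, an integer $y(v)$ for each vertex, and an even integer $z(B)\ge0$ for each $B\in\Omega$. The \emph{slack} of an edge is
\[
s(uv)=y(u)+y(v)+\sum_{B\in\Omega:\;u,v\in B}z(B)\;-\;w(uv).
\]
An edge is \emph{active} if it is matched or is a cycle edge of a member of $\Omega$.

\begin{definition}
A state is \emph{valid} if every edge has slack at least $0$ and every active edge has slack at most $3$. A valid state is \emph{exact} if every active edge has slack $0$. A state is \emph{at level $t$} if $y(v)\ge-t$ for all $v$, with equality at every free vertex.
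\end{definition}

Write $y(N)$ for the sum of $y$ over the vertices covered by a matching $N$, and let $Z=\sum_{B\in\Omega}z(B)\lfloor|B|/2\rfloor$. Any matching has at most $\lfloor|B|/2\rfloor$ edges inside $B$, and $M$ has exactly that many. Summing slacks in a valid state therefore gives
\begin{equation}\label{eq:dual}
w(N)\le y(N)+Z\quad\text{for every matching }N,
\qquad\qquad
w(M)\ge y(M)+Z-\tfrac32n.
\end{equation}

\begin{fact}[Edmonds' weighted algorithm~\cite{EdmondsPoly,Lawler,Gabow18}; see {\cite[Section 2]{DPS}}]\label{f:edmonds}
\mbox{}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] In a graph with $k$ vertices and positive even weights, an exact state at level $0$ can be computed in $O(k^3)$ time.
\item[(b)] Given an exact state for $G$ with $f$ free vertices, an MWPM for $w$ can be computed in $\Ot((f+1)m)$ time.
\end{enumerate}
\end{fact}

Part (a) is the usual algorithm for maximum-weight matching without the perfectness requirement. It starts from $y\equiv\frac12\max w$, and its duals stay integral because the weights are even. Part (b) consists of $f/2$ searches, each taking $O(m+n\log n)$ time. To meet the conventions of~\cite{DPS} in (b), double all weights and duals, and repeatedly remove maximal blossoms with $z=0$.

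An edge between two different nodes is \emph{eligible} if it is matched or has slack at most $1$. Let $H$ be the subgraph of $G/\Omega$ formed by the eligible edges.

\subsection{\FVR{} Procedure Overview}

Fix an integer $\tau$ with $1\le\tau\le n$, and put $\sigma=\lceil n/\tau\rceil$. \FVR{} starts from a valid state at level $0$ and performs rounds $t=1,\dots,\tau$, as shown in Figure~\ref{fig:round}. Round $t$ is \emph{early} if $t\le\sigma$ and \emph{late} otherwise.

The rounds use a subroutine $\Search(\Psi)$, where $\Psi$ is a set of disjoint augmenting paths in $H$. It returns either one more such path or a labeling of some nodes as \IN{} or \OUT{}. In a labeling, the nodes of $\Psi$ are always \IN{}. Each vertex carries the label of its node.

\begin{figure}[H]
\centering
\fbox{\begin{minipage}{.93\textwidth}
\textbf{One round}
\begin{enumerate}\setlength{\itemsep}{1pt}
\item \textbf{Dissolve.} While some maximal member of $\Omega$ has $z=0$, remove it from $\Omega$.
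\item \textbf{Find paths.} In an early round, build $H$ and let $\Psi$ be a maximal set of disjoint augmenting paths in it (Fact~\ref{f:gt}). In a late round, let $\Psi=\emptyset$. In both cases, call $\Search(\Psi)$ repeatedly, adding each returned path to $\Psi$, until it returns a labeling. Add the blossoms formed by this last call to $\Omega$, with $z=0$.
\item \textbf{Adjust duals.} Decrease $y$ by $1$ on \OUT{} vertices and increase it by $1$ on \IN{} vertices. Increase $z$ by $2$ on nontrivial \OUT{} nodes and decrease it by $2$ on nontrivial \IN{} nodes.
\item \textbf{Augment} along the paths of $\Psi$ (Fact~\ref{f:lift}).
\end{enumerate}
\end{minipage}}
\caption{A round of \FVR{}.}
\label{fig:round}
\end{figure}

\section{Proofs and Pseudocode for \FVR{}}

\Search{} is Edmonds' unweighted search on $H$ with the nodes of $\Psi$ removed (Figure~\ref{fig:search}). It reads the adjacency lists of $G$ and never builds $H$. It adds its new blossoms to a private copy of $\Omega$, and within the search the word ``node'' refers to that copy.

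\begin{figure}[H]
\centering
\fbox{\begin{minipage}{.93\textwidth}
$\Search(\Psi)$
\begin{enumerate}\setlength{\itemsep}{1pt}
\item Label the nodes of $\Psi$ \IN{}. Make every other free node the \OUT{} root of a tree.
\item While some \OUT{} vertex $u$ has not been scanned, scan its adjacency list in order. An edge $uv$ is \emph{useful} if, when the scan reaches it,
\[
v\text{ is not \IN{}},\qquad u,v\text{ lie in different nodes},\qquad y(u)+y(v)-w(uv)\le1.
\]
Ignore all other edges. On a useful edge, take one of three steps.
\begin{itemize}\setlength{\itemsep}{0pt}
\item \textbf{Grow} ($v$ is unlabeled). Make the node of $v$ an \IN{} child of the node of $u$, and give it its mate as an \OUT{} child.
\item \textbf{Shrink} ($v$ is \OUT{} in the same tree). Contract the cycle closed by $uv$ into a new \OUT{} node.
\item \textbf{Stop} ($v$ is \OUT{} in another tree). Join the two roots through $uv$, extend this path through the new blossoms to a path in $H$, and return it.
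\end{itemize}
\item Return the labeling and the new blossoms.
\end{enumerate}
\end{minipage}}
\caption{The search subroutine.}
\label{fig:search}
\end{figure}

\subsection{Proof of Correctness for the Search}

\begin{lemma}\label{l:search}
$\Search(\Psi)$ returns either an augmenting path of $H$ disjoint from $\Psi$, or a labeling with the following properties.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(i)] Every free node outside $\Psi$ is \OUT{}. The new blossoms consist of \OUT{} vertices, and their cycle edges belong to $H$.
\item[(ii)] A matched edge between two nodes outside $\Psi$ joins an \IN{} node to an \OUT{} node, or joins two unlabeled nodes.
\item[(iii)] An edge from an \OUT{} node to a different node that is not \IN{} has slack at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
An augmenting path contains the mate of each of its matched nodes, so no matched edge leaves $\Psi$. Grow and Shrink preserve the usual shape of an alternating forest. The roots are the free nodes outside $\Psi$, labels alternate down each tree, and each \IN{} tree node has its mate as its only child. This gives (ii). It also shows that useful edges are unmatched, that Shrink forms a blossom, and that Stop finds an augmenting path, which extends by Fact~\ref{f:lift}. For an edge between different nodes, $y(u)+y(v)-w(uv)$ is the slack, so useful edges belong to $H$. This gives (i).

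For (iii), note that nodes only merge, labeled vertices stay labeled, and \OUT{} vertices stay \OUT{}. Suppose that $uv$ violates (iii) at the end, with $u$ \OUT{}. If $v$ is unlabeled, then $uv$ was useful when $u$ scanned it, and Grow would have labeled $v$. If $v$ is \OUT{}, then both ends scanned the edge. At the later of these scans both were \OUT{}, so the edge was useful, and the search would have merged their nodes or stopped.
\end{proof}

\subsection{Proof for the Running Time of the Search}

\begin{lemma}\label{l:searchtime}
\Search{} can be executed in $\Ot(\sqrt{mn})$ quantum time.
\end{lemma}

\begin{proof}
Grow labels two nodes, Shrink reduces the number of nodes, and Stop occurs at most once. Hence only $O(n)$ edges are useful.

Store the label and the node name of each vertex in arrays, so that usefulness can be tested with $O(1)$ reads. A label changes at most twice. A new node takes the name of its largest constituent, so each vertex is renamed at most $\log_2n$ times. Shrink finds its cycle by climbing the tree from $u$ and $v$ in turn, in time proportional to the length of the cycle. These lengths sum to $O(n)$, since a cycle of length $k$ reduces the number of nodes by $k-1$. Initialization and Stop take $\Ot(n)$ time. Thus all work other than scanning takes $\Ot(n)$ time.

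Cut the scanned lists after each useful edge. This produces $r=O(n)$ pieces, whose lengths satisfy $g_1+\dots+g_r\le2m$. The arrays do not change within a piece, so we only have to find where the piece ends. Apply Fact~\ref{f:grover} to the next $1,2,4,\dots$ entries until a useful edge is detected or the list is exhausted. If one is detected, locate the first by binary search. For piece $j$ this takes $O(\log n)$ Grover searches, each on at most $2g_j$ entries. By the Cauchy--Schwarz inequality, the total time is $\Ot\bigl(\sum_j\sqrt{g_j}\bigr)=\Ot(\sqrt{r\cdot2m})=\Ot(\sqrt{mn})$.
\end{proof}

\subsection{Dual adjustment and augmentation}

\begin{lemma}\label{l:round}
Round $t$ turns a valid state at level $t-1$ into a valid state at level $t$. An early round takes $\Ot(m)$ time, and a late round that finds $p$ paths takes $\Ot((p+1)\sqrt{mn})$ time.
\end{lemma}

\begin{proof}
Steps 1 and 2 change no slack. The new cycle edges belong to $H$, so their slack is at most $3$. By Lemma~\ref{l:search}(i), no \IN{} node is new. Step 1 therefore ensures that each nontrivial \IN{} node has $z\ge2$, and $z$ stays nonnegative and even.

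In Step 3, an edge inside a node keeps its slack, because the changes to $y$ and $z$ cancel. An edge between two nodes loses slack only if one end is \OUT{} and the other is not \IN{}. It then loses at most $2$, which Lemma~\ref{l:search}(iii) allows. So all slacks remain nonnegative.

Now consider an edge that is active after Step 4. If it lies inside a node, it is a cycle edge, and its slack is still at most $3$. If it is a matched edge between nodes outside $\Psi$, its slack is unchanged by Lemma~\ref{l:search}(ii). Otherwise it is a newly matched edge of $\Psi$. It had slack at most $1$ and both its ends are \IN{}, so its slack is now at most $3$. Hence the state is valid.

No value of $y$ drops by more than $1$. A vertex that is free after the round was free before it and lies outside $\Psi$. It is therefore \OUT{}, and its value drops by exactly $1$. Hence the state is at level $t$.

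Steps 1, 3, and 4 take $\Ot(n)$ time. In an early round $\Psi$ is already maximal, so \Search{} is called once. In a late round it is called $p+1$ times. The time bounds follow from Fact~\ref{f:gt}, Lemma~\ref{l:searchtime}, and $n\le2m$.
\end{proof}

\section{Our Full Quantum-Classical MWPM Algorithm}

\subsection{Algorithm Overview}

Give each edge the cost $c(e)=n(W-\widehat w(e))$, an integer between $0$ and $2nW$. Write it with $L=\lfloor\log_2(2nW)\rfloor+1$ binary digits $b_1(e),\dots,b_L(e)$, most significant first. Call a blossom \emph{large} if it has more than $\tau$ vertices, and \emph{small} otherwise. Start with $w\equiv0$, and perform the following steps for each scale $i=1,\dots,L$.

\begin{enumerate}
\item \textbf{Scaling.} Set $w(e)\gets2w(e)-2b_i(e)$ for every edge.
\item \textbf{\textsc{Small Components}.} Apply Fact~\ref{f:edmonds}(a) to each component of the graph of positive-weight edges, and leave each isolated vertex of that graph free with $y=0$. The other edges have nonnegative slack because $y,z\ge0$. Together, the results form an exact state for $G$ at level $0$.
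\item \textbf{\FVR{}.} Run rounds $1,\dots,\tau$. Let $M_i$ be the resulting matching.
\item \textbf{Liquidation.} If $i<L$, compute the integers
\[
q(v)=y(v)+\frac12\sum_{\text{large }B\in\Omega:\;v\in B}z(B),
\]
set $w(uv)\gets w(uv)-q(u)-q(v)$ for every edge, and discard the state.
\end{enumerate}

After the last scale, \Fin{} defines $w^*(e)=w(e)+s(e)$ on active edges and $w^*(e)=w(e)$ on all others. The final state is exact for $w^*$. We apply Fact~\ref{f:edmonds}(b) to it and return the resulting perfect matching.

\begin{lemma}\label{l:correct}
The returned matching is an MWPM for $\widehat w$.
\end{lemma}

\begin{proof}
Since $w\le w^*\le w+3$, its $w$-weight is within $3n/2$ of the maximum over perfect matchings. By induction on the scales, the final weights have the form $w(uv)=-2c(uv)+\pi(u)+\pi(v)$ for some function $\pi$ on $V$. So on perfect matchings, $w$ equals $2n\widehat w$ plus a constant. A perfect matching that is not optimal for $\widehat w$ would miss the maximum $w$-weight by at least $2n$.
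\end{proof}

\subsection{Running-time contributions}

For the analysis, let $M_0$ be any perfect matching of $G$. The first lemma describes what one scale passes on to the next.

\begin{lemma}\label{l:scale}
After the Scaling step of scale $i$:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] every component of the graph of positive-weight edges has at most $\tau$ vertices;
\item[(b)] $w(N)\le w(M_{i-1})+6n$ for every matching $N$, perfect or not.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=1$, every weight is $0$ or $-2$, and both claims hold. Assume (a) for some scale $i<L$. Then Step 2 of that scale creates no large blossom. Each round raises $z$ by $2$ on disjoint blossoms, of which at most $n/\tau$ are large. After $\tau$ rounds,
\begin{equation}\label{eq:large}
\sum_{\text{large }B}z(B)\le2n.
\end{equation}

Split $Z=Z_{\rm small}+Z_{\rm large}$ according to blossom size, and let $w^+$ denote the weights after Liquidation. The sum $q(u)+q(v)$ is at least $y(u)+y(v)$ plus the $z$-values of the large blossoms containing both $u$ and $v$. Since slacks are nonnegative,
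\[
w^+(uv)\le\sum_{\text{small }B:\;u,v\in B}z(B).
\]
Thus every edge with $w^+>0$ lies inside a maximal small blossom, and these blossoms are disjoint. Also $w^+(N)\le Z_{\rm small}$ for every matching $N$.

On the other hand, blossoms have odd size, so~\eqref{eq:large} gives
\[
q(M_i)\le y(M_i)+\sum_{\text{large }B}z(B)\frac{|B|}2\le y(M_i)+Z_{\rm large}+n.
\]
With~\eqref{eq:dual}, this yields $w^+(M_i)=w(M_i)-q(M_i)\ge Z_{\rm small}-\frac52n$.

The next Scaling step produces weights between $2w^+-2$ and $2w^+$. It creates no new positive edge, which proves (a) for scale $i+1$. It leaves every matching with weight at most $2Z_{\rm small}$, and $M_i$ with weight at least $2Z_{\rm small}-6n$, which proves (b).
\end{proof}

The next lemma controls both the late rounds and \Fin{}.

\begin{lemma}\label{l:progress}
After round $t\ge1$ of scale $i$, the current matching $M$ satisfies $|M|\ge|M_{i-1}|-4n/t$.
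\end{lemma}

\begin{proof}
Put $N=M_{i-1}$. By Lemma~\ref{l:round}, the function $y+t$ is nonnegative and vanishes on the vertices that $M$ leaves free. Hence $y(N)+2t|N|\le y(M)+2t|M|$. Using~\eqref{eq:dual} and then Lemma~\ref{l:scale}(b),
\[
2t\bigl(|N|-|M|\bigr)\le y(M)-y(N)\le w(M)-w(N)+\tfrac32n\le\tfrac{15}2n.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:total}
The algorithm runs in $\Ot\bigl(L\,(n\tau^2+mn/\tau+\tau\sqrt{mn})\bigr)$ time.
\end{lemma}

\begin{proof}
\emph{Cost of \textsc{Small Components}.} By Lemma~\ref{l:scale}(a), the component sizes $k_j$ are at most $\tau$. The cost per scale is $O(m+\sum_jk_j^3)=O(m+n\tau^2)$.

\emph{Cost of \FVR{}.} The early rounds cost $\Ot(\sigma m)=\Ot(mn/\tau)$ per scale. If there are late rounds, apply Lemma~\ref{l:progress} with $t=\sigma$. Each path adds one edge to the matching, so the number of paths found in the late rounds of scale $i$ is at most
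\[
|M_i|-|M_{i-1}|+4n/\sigma\;\le\;|M_i|-|M_{i-1}|+4\tau.
\]
The sum over all scales telescopes, and it is at most $4L\tau$ because $|M_L|\le|M_0|$. There are at most $L\tau$ late rounds, so by Lemma~\ref{l:round} they cost $\Ot(L\tau\sqrt{mn})$ in total.

\emph{Cost of \Fin{}.} Lemma~\ref{l:progress} with $t=\tau$ gives $|M_L|\ge n/2-4Ln/\tau$. At most $8Ln/\tau$ vertices are free, so Fact~\ref{f:edmonds}(b) takes $\Ot(Lmn/\tau)$ time.

\emph{Remaining costs.} Both $q$ and the slacks of the active edges are computed in $O(n)$ time by summing $z$ down the blossom forest. Loading the graph and rewriting the weights take $\Ot(m)$ time per scale, and $m\le mn/\tau$.

Finally, the numbers fit in $O(1)$ words. Suppose that $|w|\le A$ after Scaling. Step 2 gives duals in $[0,A]$, since they are nonnegative and active edges have slack $0$. The rounds change each dual by $O(\tau)$, and $|q|\le A+2n$ by~\eqref{eq:large}. The next scale thus has $|w|\le6A+O(n)$, so $O(L)$ bits suffice throughout.
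\end{proof}

\subsection{Proof of the main theorem}\label{sec:main}

The following is the main theorem of~\cite{MIG}. It is stated there for $n^{3/2}\le m\le n^2$, but the proof needs no density assumption.

\begin{theorem}
Let $G$ be a simple graph with $n$ vertices, $m$ edges, a perfect matching, and integer weights of magnitude at most $W$. For every constant $\gamma>0$, there is a quantum algorithm in the QRAM model that runs in time
\[
\Ot(nm^{2/3}\log W)
\]
and returns a maximum-weight perfect matching with probability at least $1-n^{-\gamma}$.
\end{theorem}

\begin{proof}
If $\log_2W>n$, apply Fact~\ref{f:edmonds}(b) to $\widehat w$, starting from the empty matching and $y\equiv W$. This takes $\Ot(nm)$ time, which is within the bound because $m^{1/3}\le n<\log_2W$.

Otherwise, run our algorithm with $\tau=\lceil m^{1/3}\rceil$. Then $n\tau^2$ and $mn/\tau$ are $O(nm^{2/3})$. So is $\tau\sqrt{mn}=O(n^{1/2}m^{5/6})$, since $m\le n^2$. Also $L=\Ot(\log W)$. If every Grover search answers correctly, Lemmas~\ref{l:correct} and~\ref{l:total} show that the algorithm returns an MWPM within the stated time.

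This error-free execution is deterministic. Since $L=O(n)$, it makes at most $n^{a}$ Grover searches, for an absolute constant $a$. Take $\eta=n^{-a-\gamma}$ in Fact~\ref{f:grover}. By a union bound, the algorithm follows the error-free execution with probability at least $1-n^{-\gamma}$. We halt it if it exceeds the time bound.
\end{proof}

\section{Discussion and Open Problems}

Quantum computation enters the proof only in the last paragraph of Lemma~\ref{l:searchtime}, where it finds the next useful entry of a list. The exponent $2/3$ comes from balancing $n\tau^2$ against $mn/\tau$, and both of these are classical costs.

A natural next step, already proposed in~\cite{MIG}, is a quantum speedup of Edmonds' \emph{weighted} search. Our algorithm uses that search only through Fact~\ref{f:edmonds}, so a faster implementation could be substituted directly, with $\tau$ and $\sigma$ chosen afresh.

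\appendix
\section{Previous Work}\label{app:prior}

\subsection{Classical algorithms}

Edmonds' weighted algorithm can be implemented in $O(n^3)$ time~\cite{Lawler} or $O(mn+n^2\log n)$ time~\cite{Gabow18}. Gabow~\cite{Gabow85} brought weight scaling to general graphs, with a bound of $O(mn^{3/4}\log W)$. Gabow and Tarjan~\cite{GT91} reduced the exponent of $n$ to $1/2$, and Duan, Pettie, and Su~\cite{DPS} reached $O(m\sqrt n\log(nW))$. For the unweighted problem, two recent preprints give randomized bounds of $(n+m)^{1+o(1)}$~\cite{OAI} and $n^{2+o(1)}$~\cite{LLZ}. We use neither.

\subsection{Quantum algorithms}

Ambainis and \v{S}palek~\cite{AS} and D\"orn~\cite{Dorn} applied Grover search inside augmenting-path algorithms for unweighted matching, and D\"orn also treated weighted bipartite graphs. Lin and Lin~\cite{LL} showed how to speed up a classical algorithm whose queries rarely have unexpected answers, by searching for the first such answer. Beigi and Taghavi~\cite{BT} extended this to adjacency lists, and time-efficient versions appear in~\cite{BTT}. Kimmel and Witter~\cite{KW} observed that a blossom search meets only $O(n)$ unexpected answers, and deduced query bounds for unweighted matching in general graphs. Lemma~\ref{l:searchtime} is a running-time version of their count. To our knowledge, \cite{MIG} is the only earlier proof of the main theorem.

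\end{document}
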